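\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\claim}[2]{\medskip\noindent(#1)\quad\textbf{#2}\medskip}

\begin{document}

\title{The Cokernel of Atiyah's Map in Equivariant Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{A2} Atiyah studied the map
\begin{equation*}
f:C_{n}(\R^{3})\rightarrow U(n)/T^{n}
\end{equation*}
which he had constructed in \cite{A1}, and which commutes with both $\Sigma_n$ and $SO(3)$. The rational $SO(3)$-equivariant cohomology of either space is a free module over $\Q[u]$, where $u$ has degree $4$. He proved that $f^*$ is injective and that some unspecified power of $u$ kills its cokernel. He also wrote $f^*$ as a matrix $A(u)=A_0+A_1u+\cdots$, in which $A_0$ is the induced map in ordinary cohomology, and noted that $A_0$ has rank $5$ when $n=3$. We shall find the exact power of $u$ and the exact rank of $A_0$, for every $n$ and indeed for every simple group.

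Let $G$ be a compact connected simple Lie group of rank $r$, with maximal torus $T$, Weyl group $W$ and exponents $m_1\leq\cdots\leq m_r$. Let $\ft$ be the Lie algebra of $T$, and let $M$ be the set of points of $\ft\otimes\R^3$ at which no root vanishes. The group $SO(3)$ acts on $M$ by rotation and on $G/T$ through the principal $SU(2)$. Throughout the paper
\begin{equation*}
f:M\rightarrow G/T
\end{equation*}
is a continuous map commuting with $W\times SO(3)$. Atiyah and Bielawski \cite{AB} constructed such a map for every $G$ from Nahm's equations. For $G=SU(n)$ we are back in the original situation, since $C_n(\R^3)=M\times\R^3$. Write $\cQ$ for the cokernel of
\begin{equation*}
f^{*}:H_{SO(3)}^{*}(G/T,\Q)\rightarrow H_{SO(3)}^{*}(M,\Q).
\end{equation*}
Our two main results are as follows.

\medskip\noindent\textbf{Theorem 1.\quad The annihilator of $\cQ$ is generated by $u^e$, where}
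\begin{equation*}
e=\sum_{i=1}^r\lfloor m_i/2\rfloor .
\end{equation*}
\textbf{In particular, for $U(n)$ the exact power is $e=\lfloor (n-1)^2/4\rfloor$.}

\medskip\noindent\textbf{Theorem 2.\quad Suppose that $G$ is simply laced, or that $f$ is the Atiyah--Bielawski map. Then in ordinary cohomology}
\begin{equation*}
f^*:H^k(G/T,\Q)\rightarrow H^k(M,\Q)
\end{equation*}
\textbf{is injective for all $k\leq 2r$.}\medskip

The other values of $e$ are $r(r-1)/2$ for $B_r$ and $C_r$, $\lfloor (r-1)^2/2\rfloor$ for $D_r$, and $2,10,16,28,56$ for $G_2,F_4,E_6,E_7,E_8$. Since $M$ has no cohomology above dimension $2r$, Theorem 2 is also best possible, and it identifies the kernel of $A_0$. For $U(n)$ it says that the rank of $A_0$ is the number of permutations with at most $n-1$ inversions.

Theorem 2 has a more explicit form. If $\ell$ is the length function of $W$, then
\begin{equation}
\cQ\cong\bigoplus_{\ell(w)>r}\Q[u]\big/\big(u^{(\ell(w)-b_w)/2}\big),\qquad 1\leq b_w\leq r,\quad b_w\equiv\ell(w)\bmod 2. \tag{1.1}
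\end{equation}
The summand indexed by $w$ is generated in dimension $2b_w$, and the number of $w$ with $b_w=b$ is $\dim H^{2b}(M)-\dim H^{2b}(G/T)$. Thus we know how many cyclic summands there are, the dimensions in which they begin, the dimensions in which they end, and the length of the longest.

Take for instance $n=4$. The even Betti numbers of the configuration space are $1,6,11,6$ and those of the flag manifold are $1,3,5,6,5,3,1$. So $A_0$ has rank $15$ and there are nine summands. Three have $b_w=1$ and six have $b_w=2$, and parity then forces
\begin{equation*}
\cQ\cong(\Q[u]/u)^5\oplus(\Q[u]/u^2)^4 .
\end{equation*}
Parity also settles every group of rank $2$. We have not determined the whole function $w\mapsto b_w$ in general. In \S5 we do find the complete cokernel for the Grassmannian of $2$-planes in $\C^n$.

Theorem 1 has exact counterparts over the integers, for the circle $SO(2)$. The one in cohomology is (3.2) below, and the one in $K$-theory, which sharpens Theorem 3 of \cite{A2}, is in \S6.

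Since \cite{A2} appeared, the cohomology of $M$ has become well understood. Moseley \cite{Mo} identified its circle-equivariant cohomology in terms of the filtration of Varchenko and Gelfand \cite{VG}. Dorpalen-Barry, Proudfoot and Wang \cite{DPW} did the same over $\Z$, and Brauner \cite{Br} described the action of $W$. We rely on the first two of these results, but they concern $M$ alone. Guerra and Salvatore \cite{GS} study the operadic and mod $2$ properties of Atiyah's conjectural version of $f$. We know of no earlier determination of $e$, or of the rank of $A_0$ for general $n$. For $U(n)$, the dual of Theorem 2 says that a certain map from the multilinear part of the free Lie algebra to the harmonic polynomials of degree $n-1$ is onto. A statement of the same kind for a different map, given by the bracket of vector fields on the line, is the subject of \cite{DMS}; we do not use it.

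In \S2 we translate everything into a comparison of two filtrations. Poincar\'e duality then reduces Theorem 1 to a question about the sign representation, which is answered in \S3. Theorem 2 takes more work and is proved in \S4.

\section{The fixed points}

Let $S=SO(2)\subset SO(3)$, so that $H^*(BS,\Z)=\Z[t]$. Rational $S$-equivariant cohomology is obtained from rational $SO(3)$-equivariant cohomology by extending scalars from $\Q[u]$ to $\Q[t]$, with $u=t^2$. So we lose nothing by working with $S$.

The fixed set of $S$ in $M$ is the union of the open Weyl chambers $C\subset\ft$. For a root $\alpha$, let $\theta_\alpha$ be the \emph{Heaviside function} on the set of chambers, equal to $1$ where $\alpha>0$ and to $0$ elsewhere. Let $V_b$ be the $\Q$-span of the products of at most $b$ Heaviside functions, with $V_{-1}=0$. The theorem of \cite{Mo} and \cite[Theorem 1.1]{DPW} says that $M$ has no odd cohomology, ordinary or equivariant, and that restriction to the fixed set gives isomorphisms
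\begin{equation}
H_S^{2b}(M,\Q)\cong t^bV_b,\qquad H^{2b}(M,\Q)\cong V_b/V_{b-1}. \tag{2.1}
\end{equation}
The same holds over $\Z$ with the $\Z$-span. The characteristic function of a chamber is a product of $r$ Heaviside functions, so $V_r$ contains all functions.

For the flag manifold, fix a chamber $C_0$ and let $h_0$ be half the sum of the positive coroots. Thus $\alpha(h_0)$ is the height $\hgt\alpha$ of the root $\alpha$. We may suppose that $S$ acts through the one-parameter subgroup generated by $h_0$. Its fixed points are the cosets $gT$ with $g$ in the normalizer of $T$, and we label such a point by $p=\Ad(g^{-1})h_0\in Wh_0$. The line bundle of weight $\lambda$ has $S$-weight $\lambda(p)$ at this point. The map $f$ sends each chamber $C$ to a fixed point $p_C$, and $p_{wC}=wp_C$. Hence $C\mapsto p_C$ is a bijection.

Let $P_a$ be the space of functions $C\mapsto g(p_C)$, where $g$ is a polynomial on $\ft$ of degree at most $a$. The rational cohomology of $G/T$ is the polynomial ring of $\ft$ modulo the ideal $I$ generated by the invariants of positive degree. Therefore
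\begin{equation}
H_S^{2a}(G/T,\Q)\cong t^aP_a,\qquad H^{2a}(G/T,\Q)\cong P_a/P_{a-1}. \tag{2.2}
\end{equation}
In these terms $f^*$ is simply an inclusion $P_a\subset V_a$.

Any two filtrations of a finite-dimensional vector space have a common adapted basis. Choose one, and say that a basis vector has \emph{type} $(a,b)$ if it first appears in $P_a$ and first appears in $V_b$. Then $a\geq b$, and the vector contributes $t^b\Q[t]/t^a\Q[t]$ to $\cQ\otimes_{\Q[u]}\Q[t]$. By uniqueness of the decomposition into cyclic graded modules, $a-b$ is even and the vector corresponds to a summand $\Q[u]/(u^{(a-b)/2})$ of $\cQ$ generated in dimension $2b$. The rank of $f^*$ on $H^{2a}(G/T)$ is the number of vectors of type $(a,a)$. The number of vectors with first index $a$ is the number of $w$ of length $a$, and only the constant function has $b=0$. So (1.1) follows from Theorem 2.

We now bring in duality. Let $N=\sum m_i$ be the number of positive roots. The Euler class of $G/T$ at $p_C$ is $\prod_{\alpha>0}\alpha(p_C)t=\epsilon(C)E$, where
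\begin{equation*}
E=\kappa t^N,\qquad\kappa=\prod_{\alpha>0}\hgt\alpha,
\end{equation*}
and $\epsilon(C)=\pm1$ satisfies $\epsilon(wC)=(-1)^{\ell(w)}\epsilon(C)$. For a function $\phi$ on the chambers put
\begin{equation*}
L(\phi)=\sum_C\epsilon(C)\phi(C).
\end{equation*}
By the fixed-point formula \cite{ABo}, the integral of $\xi$ over $G/T$ is $L(\xi)/E$. The pairing $L(\xi\eta)/E$ on the free $\Z[t]$-module $H_S^*(G/T,\Z)$ is perfect, because it is graded and reduces modulo $t$ to Poincar\'e duality.

The next observation is the classical way of computing a conductor from a dual lattice. Let $\Lambda$ be a unique factorization domain, let $0\neq E\in\Lambda$, and let $B\subset B'$ be $\Lambda$-algebras of $\Lambda$-valued functions on the chambers. Suppose that $B$ is free of rank $|W|$ and that $L(\xi\eta)/E$ is a perfect $\Lambda$-valued pairing on $B$. Then

\claim{2.3}{the annihilator of $B'/B$ is generated by $E/\gamma$, where $\gamma$ is the greatest common divisor of $E$ and all the $L(\phi)$ with $\phi\in B'$.}

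Indeed, since the pairing is perfect, a function $\psi$ lies in $B$ exactly when $E$ divides $L(\psi\xi)$ for all $\xi\in B$. Take $\psi=c\phi$ with $c\in\Lambda$ and $\phi\in B'$. The products $\phi\xi$ fill out $B'$, so $c$ kills $B'/B$ exactly when $E$ divides $cL(\phi)$ for all $\phi\in B'$. This is (2.3).

\section{The sign representation}

By (2.3) we need only find the first $V_b$ on which $L$ is not zero, that is, the first which contains the sign representation. Let $d$ be the number of odd exponents, so that $N-d=2e$. We claim that

\claim{3.1}{$L$ vanishes on $V_{d-1}$, but not on some product of $d$ Heaviside functions.}

For a set $J$ of simple roots, let $W_J$ be the group they generate and put $W_J(s)=\sum_{w\in W_J}s^{\ell(w)}$. The chambers $wC_0$ inside the fundamental chamber of $W_J$ are those for which $w$ is shortest in $W_Jw$. So the sum of $\epsilon(C)$ over the chambers $C$ inside any one chamber of $W_J$ is, up to sign,
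\begin{equation*}
c_J=\left.\frac{W(s)}{W_J(s)}\right|_{s=-1}.
\end{equation*}
(These numbers were studied by Eng \cite{En}.) The polynomial $W(s)=\prod(1+s+\cdots+s^{m_i})$ vanishes to order exactly $d$ at $s=-1$, and there is a similar formula for $W_J$. Hence $c_J\neq0$ if and only if $W_J$ has $d$ odd exponents. In particular $c_J=0$ when $|J|<d$.

Now let $\phi$ be a product of $b<d$ Heaviside functions. The corresponding hyperplanes meet in a subspace of codimension at most $b$. After applying an element of $W$, which changes $L(\phi)$ only by a sign, this subspace is the fixed space of some $W_J$ with $|J|\leq b$. The roots involved are then roots of $W_J$, so $\phi$ is constant on each chamber of $W_J$. Thus $L(\phi)$ is a multiple of $c_J=0$.

In the other direction, $L(\prod_{\alpha\in J}\theta_\alpha)=\pm c_J$. So it is enough to find $J$ with $d$ elements such that all the exponents of $W_J$ are odd. In $A_{n-1}$ we take $\lfloor n/2\rfloor$ orthogonal simple roots, in $D_{2k+1}$ we take $D_{2k}$, and in $E_6$ we take $D_4$. In every other type $d=r$, and we take all the simple roots. This proves (3.1).

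We apply (2.3) with $B=H_S^*(G/T)$ and $B'=H_S^*(M)$. Over $\Q[t]$, (2.1) and (3.1) give $\gamma=t^d$. So the annihilator is generated by $t^{N-d}=u^e$, and Theorem 1 is proved.

Over $\Z[t]$, the values of $L$ on $B'$ are all divisible by $t^d$. They include a non-zero integer multiple of $t^d$, and they also include $t^r$, which comes from a single chamber. So again $\gamma=t^d$, and we obtain the integral statement:

\claim{3.2}{the cokernel of $f^*:H_S^*(G/T,\Z)\rightarrow H_S^*(M,\Z)$ has annihilator generated by $\kappa t^{2e}$.}

For $U(n)$ we have $\kappa=1!\,2!\cdots(n-1)!$. In this case we can add that \textbf{Atiyah's polynomial $A(u)$ has degree exactly $e$.} Its coefficient $A_k$ consists of $\Sigma_n$-maps $H^{2a}(U(n)/T^n)\rightarrow H^{2b}(C_n(\R^3))$ with $a-b=2k$. The sign representation occurs only for $a=N$ and $b=d$, so $A_e\neq0$ by the injectivity of $f^*$. If $2b>n$ then $a-b\leq N-d=2e$. If $2b\leq n$, a product of $b$ Heaviside functions involves at most $2b$ points, so each irreducible constituent of $H^{2b}(C_n(\R^3))$ has a vector fixed by $\Sigma_{n-2b}$. Such vectors occur in $H^{2a}(U(n)/T^n)$ only when $a$ is at most $b(2n-2b-1)$, the complex dimension of $U(n)/T^{2b}\times U(n-2b)$. Hence $A_k$ vanishes on this piece unless $k\leq b(n-1-b)\leq e$.

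\section{Ordinary cohomology}

We first identify the points $p_C$. Let $h_C$ be half the sum of the coroots of the roots positive on $C$. Under either hypothesis of Theorem 2,

\claim{4.1}{$p_C=\pm h_C$, with a sign independent of $C$.}

The coordinates of $C\mapsto p_C$ lie in $P_1\subset V_1$. So the jump of $p_C$ across the hyperplane $\alpha=0$ does not depend on where we cross. If $C$ borders this hyperplane on the positive side, the jump is $\alpha(p_C)\alpha^\vee$. Hence $\alpha(p_C)$ depends only on $\alpha$, and by equivariance only on the $W$-orbit of $\alpha$. When $G$ is simply laced, all simple roots therefore take the same value on $p_{C_0}$. As $p_{C_0}\in Wh_0$, this gives (4.1).

For the map of \cite[\S3]{AB} we use its definition. Given $\tau\in M$, there is a unique solution $(T_1,T_2,T_3)$ of Nahm's equations on the half-line which has the principal pole at $0$ and whose limit at infinity is a conjugate $\Ad(g)\tau$. Then $f(\tau)=gT$. If $\tau=(\tau_1,0,0)$ with $\tau_1\in C$, uniqueness makes the solution $S$-invariant. So $T_1$ takes values in $\ft$, and $T_2+iT_3$ takes values in the sum of the root spaces of the simple roots $\alpha_j$ (or of their negatives). The components $\beta_j$ of $T_2+iT_3$ satisfy $\dot\beta_j=\pm\alpha_j(T_1)\beta_j$, with the same sign for all $j$. Each $\beta_j$ is non-zero because of the pole, and tends to $0$ at infinity. Hence the non-zero numbers $\alpha_j(T_1(\infty))$ all have the same sign. This says that $\Ad(g)\tau_1\in\pm C_0$, which again gives (4.1).

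We shall prove Theorem 2 by induction over the \emph{flats}, the intersections of root hyperplanes, with $\ft$ itself included. If $X$ is a flat of dimension $k$, its \emph{walls} are the flats of dimension $k-1$ inside it. Let $R_X$ be the ring of complex polynomials on $X$, and let $I_X$ be the image of $I$ in $R_X$. Let $\sigma_1=|x|^2,\sigma_2,\ldots,\sigma_r$ be basic invariants, of degrees $m_i+1$. Let $D(X)$ be the $R_X$-module of polynomial vector fields on $X$ tangent to all its walls. The gradient of an invariant is tangent to every flat, so each $\nabla\sigma_i$ restricts to an element of $D(X)$.

Orlik and Terao \cite{OT2} proved that $D(X)$ is always free. The polynomial degrees of a homogeneous basis are called the exponents of $X$. For $X=\ft$ the $\nabla\sigma_i$ form a basis. For the other flats the exponents were computed in \cite{OS}; see also \cite[Chapter 6 and Appendix C]{OT}. What we need from these lists, for $X\neq\ft$ of dimension $k\geq1$, is the following.
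\begin{itemize}
\item In type $A$ the exponents are $1,2,\ldots,k$, and in types $B$ and $C$ they are $1,3,\ldots,2k-1$.
\item In type $D$ they are $1,3,\ldots,2k-3$ and one more, which is at least $k$.
\item In the exceptional types the first is $1$ and the others are at least $k$, with two exceptions. The hyperplanes of $E_6$ have exponents $1,4,5,7,8$, and those of $E_7$ have $1,5,7,9,11,13$.
\end{itemize}
In every case, therefore,

\claim{4.2}{the exponents of $X$ less than $k$ are just the $m_i$ less than $k$.}

Our second preliminary is this.

\claim{4.3}{On a flat $Y$ of dimension $j\geq1$, the $\sigma_i$ whose degree is at most $j+1$ and less than $r$ form a regular sequence.}

In the classical types these $\sigma_i$ can be taken to be power sums, since the Pfaffian of $D_r$ has degree $r$. In type $A$, the flat $Y$ has coordinates $y_1,\ldots,y_{j+1}$ subject to $\sum n_iy_i=0$, where the $n_i$ are positive integers. The power sums restrict to $\sum n_iy_i^s$. Collect together the equal non-zero $y_i$ and use the Vandermonde determinant. This shows that the power sums with $1\leq s\leq j+1$ have no common complex zero other than the origin. So those with $2\leq s\leq j+1$ form a homogeneous regular sequence on $Y$, as does any subset of them. In types $B$, $C$ and $D$ the same argument applies to $\sum_{i=1}^jn_iy_i^{2s}$ with $1\leq s\leq j$.

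In the exceptional types only $\sigma_1$ can be involved, except in $E_6$ with $j\geq4$ and in $E_7$ with $j\geq5$, where $\sigma_2$ appears too. There $\sigma_1$ is irreducible on $Y$, so we must show that it does not divide $\sigma_2$. It is enough to do this when $j=r-2=m_2$. Suppose that $\sigma_2=\sigma_1g$ on $Y$. Then $\sigma_1\nabla g=\nabla\sigma_2-2gx$ is tangent to the walls of $Y$, and hence so is $\nabla g$. Since $\nabla g$ has degree $j-2$, it is a multiple of the radial field, by (4.2). Thus $\sigma_2$ is constant on the unit sphere of $Y$.

To exclude this, note that $Y$ is the fixed space of a parabolic subgroup of type $A_1\times A_1$ or $A_2$, and that each type forms a single conjugacy class. So, in Bourbaki's numbering, we may assume that $Y$ is defined by $\alpha_2,\alpha_3$ or by $\alpha_3,\alpha_4$. It then contains the fundamental weight $\omega_1$, and in $E_7$ also $\omega_7$. Take $\sigma_2=\sum\mu^{m_2+1}$, summed over the weights $\mu$ of the representation of dimension $27$ or $56$. In $E_6$ the weights take the values $\frac43,\frac13,-\frac23$ on $\omega_1$, with multiplicities $1,16,10$. So $\sigma_2(\omega_1)\neq0$, whereas an odd function constant on the sphere would vanish. In $E_7$, with $|\omega_1|^2=2$ and $|\omega_7|^2=\frac32$, there are $24$ weights with value $\pm1$ on $\omega_1$ and the rest vanish. On $\omega_7$, two have value $\pm\frac32$ and $54$ have value $\pm\frac12$. So $\sigma_2/\sigma_1^3$ is $3$ at $\omega_1$ and $7$ at $\omega_7$. This completes the proof of (4.3).

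From (4.2) and (4.3) we deduce that, for a flat $X$ of dimension $k$,

\claim{4.4}{every element of $D(X)$ of degree less than $k$ lies in $\sum R_X\nabla\sigma_i$.}

We may assume that $X\neq\ft$. The $\sigma_i$ with $m_i<k$ then have degree less than $r$, so by (4.3) they are algebraically independent on $X$. Their gradients therefore generate a free submodule of $D(X)$. By (4.2) this submodule has the same dimension as $D(X)$ in each degree less than $k$.

We come now to the main step. (The ideal used at the end, of inner products $\langle\xi,x\rangle$ with $\xi\in D(X)$, is the one studied in \cite{AMMN}.)

\claim{4.5}{Let $g\in R_X$ be homogeneous of degree $a$, with $1\leq a\leq k$. If the normal derivative of $g$ along each wall $H$ lies in $I_H$, then $g\in I_X$.}

Let $\mathfrak a\subset R_X$ be the ideal generated by the $\sigma_i$ of degree less than $k$, and let $c$ be their number. The normal derivatives have degree $a-1<k$, so they lie in $\mathfrak aR_H$. Let $\Theta$ be the module of all polynomial vector fields on $X$. Taking normal components gives an injection
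\begin{equation*}
\cN=\Theta/D(X)\rightarrow\bigoplus_HR_H .
\end{equation*}
We claim that it remains injective modulo $\mathfrak a$. If $k\leq2$ then $\mathfrak a=0$, so assume that $k\geq3$. The module $\cN$ has a free resolution of length one and is supported on the union of the walls. It is therefore Cohen--Macaulay of dimension $k-1$. By (4.3), applied to the walls, $\cN/\mathfrak a\cN$ has dimension $k-1-c$. So it too is Cohen--Macaulay, and each of its non-zero submodules has dimension $k-1-c$. On the other hand, our injection is locally an isomorphism away from the flats of dimension $k-2$. By (4.3), these meet the zero set of $\mathfrak a$ in dimension $k-2-c$. So the kernel modulo $\mathfrak a$ has dimension at most $k-2-c$, and it must vanish.

It follows that $\nabla g\in D(X)+\mathfrak a\Theta$. Since $\nabla g$ is homogeneous of degree less than $k$, (4.4) gives $\nabla g\in\sum R_X\nabla\sigma_i+\mathfrak a\Theta$. We take the inner product with $x$ and use Euler's identity to get $ag\in I_X$. This proves (4.5).

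It remains to set up the induction. The walls cut $X$ into chambers, and their Heaviside functions define a filtration $V_b(X)$ as before, now with complex coefficients. For a chamber $C$ of $X$, again let $h_C$ be half the sum of the coroots of the roots positive on $C$. This set of roots is preserved by the pointwise stabilizer of $X$, so $h_C\in X$. The coordinates of $C\mapsto h_C$ lie in $V_1(X)$. We shall show:

\claim{4.6}{if $g\in R_X$ is homogeneous of degree $a\leq\dim X$, and the function $C\mapsto g(h_C)$ lies in $V_{a-1}(X)$, then $g\in I_X$.}

For $a=0$ this is clear, since $V_{-1}=0$. For $a\geq1$ we use the jumps across walls, as in \cite{VG}. Fix a wall $H$ and a side of it. Each chamber $F$ of $H$ separates two chambers $C_+$ and $C_-$ of $X$. The jump of a function $\phi$ is the function $F\mapsto\phi(C_+)-\phi(C_-)$. A product of Heaviside functions of distinct walls has no jump unless $H$ is one of them, and in that case its jump is, up to sign, the product of the other factors. So the jump maps $V_b(X)$ into $V_{b-1}(H)$.

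Moreover $h_{C_\pm}=h_F\pm\nu$, where $\nu$ is half the sum of the coroots of the roots which vanish on $H$ and are positive on the chosen side. The vector $\nu$ is independent of $F$ and lies in $X$. It is orthogonal to $H$, and it is non-zero because it pairs positively with the chosen side. The jump of $g(h_C)$ is
\begin{equation*}
g(h_F+\nu)-g(h_F-\nu)=2(\partial_\nu g)(h_F)+(\text{a polynomial in }h_F\text{ of degree at most }a-2).
\end{equation*}
The left side and the last term both lie in $V_{a-2}(H)$. So the restriction of $\partial_\nu g$ to $H$, which has degree $a-1\leq\dim H$, satisfies the hypothesis of (4.6). By induction it lies in $I_H$. This holds for every wall, so (4.5) gives $g\in I_X$.

Finally take $X=\ft$. By (2.1), (2.2) and (4.1), $f^*$ sends the class of $g$ in $H^{2a}(G/T)$ to the class of $\pm g(h_C)$ in $V_a/V_{a-1}$. So (4.6) is exactly Theorem 2.

\section{Grassmannians}

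We return to $U(n)$, with $n\geq3$, and find the whole of the part of $\cQ$ fixed by the group $\Sigma_{n-2}$ which permutes the last $n-2$ points. A chamber is an ordering of the $n$ points on a line. An invariant function depends only on the positions $x,y$ of the first two points, so it is a function on
\begin{equation*}
\Omega_n=\{(x,y)\in\Z^2:1\leq x,y\leq n,\ x\neq y\}.
\end{equation*}
Write $P'_a$ and $V'_b$ for the invariants in $P_a$ and $V_b$. By (4.1), $P'_a$ consists of the polynomials in $x,y$ of degree at most $a$. With $[n]=1+s+\cdots+s^{n-1}$, the dimensions of the $P'_a/P'_{a-1}$ are the coefficients of $[n][n-1]$, the Poincar\'e polynomial of $U(n)/T^2\times U(n-2)$.

The space $C_n(\R^3)/\Sigma_{n-2}$ fibres over $C_2(\R^3)\simeq S^2$. The fibre is the space of unordered configurations of $n-2$ points in the complement of two points. In a manifold of odd dimension, such a space has the rational homology of the corresponding symmetric product \cite{BCT}. So the dimensions of the $V'_b/V'_{b-1}$ are the coefficients of
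\begin{equation*}
(1+s)(1+2s+\cdots+(n-1)s^{n-2}),
\end{equation*}
and $\dim V'_b=(b+1)^2$ for $b\leq n-2$. Let $\delta\in V'_1$ be the sign of $x-y$. A polynomial of degree at most $n-2$ is determined by its values on either of the two triangles making up $\Omega_n$. Counting dimensions, we get
\begin{equation}
V'_b=P'_b\oplus\delta P'_{b-1}\qquad(b\leq n-2). \tag{5.1}
\end{equation}
The relative position of the two filtrations is governed by the following fact.

\claim{5.2}{Let $0\leq c\leq n-2$ and $a=2n-4-c$. If $\xi,\eta$ are polynomials of degrees at most $a,c$, and $\xi=\delta\eta$ on $\Omega_n$, then $\eta=0$.}

We argue by induction on $c$, for all $n\geq2$. Put $\Delta\xi=\xi(x+1,y+1)-\xi(x,y)$. Then $\Delta\xi=\delta\,\Delta\eta$ on $\Omega_{n-1}$. So $\Delta\eta=0$, trivially if $c=0$ and by induction otherwise. Thus $\eta$ is a polynomial in $z=x-y$, and $\Delta\xi$ vanishes on $\Omega_{n-1}$. Now $\Delta$ maps $P'_a$ for $\Omega_n$ onto $P'_{a-1}$ for $\Omega_{n-1}$. Since
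\begin{equation*}
[n][n-1]-s[n-1][n-2]=[2n-2],
\end{equation*}
its kernel has dimension $a+1$. As $z$ takes $2n-2$ values on $\Omega_n$, the kernel consists of the polynomials in $z$ of degree at most $a$. So we may take $\xi$ to be one of these.

Then $\xi-\eta$ vanishes at $z=1,\ldots,n-1$ and $\xi+\eta$ vanishes at the negatives of these points. By Rolle's theorem the $(c+1)$-st derivative of $\xi$ has at least $n-2-c$ positive zeros and as many negative ones. Its degree is at most $2(n-2-c)-1$, so it vanishes. Hence $\xi\pm\eta$ have degree at most $n-2$ and have $n-1$ zeros. Both are zero, which proves (5.2).

Now choose a basis of the invariants adapted to both filtrations, and consider the vectors of type $(a,b)$ with $a>b$. By Theorem 2 these are the vectors with $a\geq n$. Comparing the two series above, we find that $2n-2-a$ of them have first index $a$, for $n\leq a\leq2n-3$, and that $b$ of them have second index $b$, for $1\leq b\leq n-2$. So the average of $a+b$ over these vectors is $2n-2$. But (5.1) and (5.2) give $P'_a\cap V'_b=P'_b$ when $b<a$ and $a+b\leq2n-3$. Hence $a+b\geq2n-2$ for each of the vectors, and equality must hold for all of them.

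By (5.1), the generators in dimension $2b$ are represented by $\delta\eta$ with $\eta$ homogeneous of degree $b-1$. Those fixed by the exchange of $x$ and $y$ have $\eta$ antisymmetric, and they form a space of dimension $\lfloor b/2\rfloor$. We have proved

\medskip\noindent\textbf{Theorem 3.\quad The $\Sigma_{n-2}$-invariant part of $\cQ$ is}
\begin{equation*}
\bigoplus_{b=1}^{n-2}\big(\Q[u]/u^{n-1-b}\big)^{b},
\end{equation*}
\textbf{the $b$-th term being generated in dimension $2b$. For the induced map from $C_n(\R^3)/(\Sigma_2\times\Sigma_{n-2})$ to the Grassmannian of $2$-planes in $\C^n$, the cokernel is given by the same formula with multiplicity $\lfloor b/2\rfloor$ in place of $b$.}

\section{K-Theory}

The argument of \S3 also works in $S$-equivariant $K$-theory. The ground ring is now $\Lambda=\Z[q,q^{-1}]$, and we have to check the hypotheses of (2.3).

First, $K_S^1(M)=0$ and $K_S^0(M)$ is free. This holds for the space $M$ attached to any finite set of linear hyperplanes, by the induction which Moseley \cite{Mo} used in cohomology. Forgetting one hyperplane gives a larger space $M'$. The difference $M''=M'-M$ is a space of the same kind, with trivial normal bundle $\R\oplus\C$. By induction on the number of hyperplanes and the Thom isomorphism, $K^1_S(M)=0$ and there is an exact sequence
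\begin{equation*}
0\rightarrow K_S^0(M')\rightarrow K_S^0(M)\rightarrow K_S^0(M'')\rightarrow0 .
\end{equation*}
By the localization theorem \cite{Se}, $B'=K_S^0(M)$ therefore embeds in the $\Lambda$-valued functions on the chambers.

So does $B=K_S^0(G/T)$, which is free on the structure sheaves of the Schubert varieties $X_v$ \cite[\S4]{A2}, and equally on those of the opposite Schubert varieties $X^w$. The varieties $X_v$ and $X^w$ are disjoint unless $w\leq v$, and for $w=v$ they meet transversally in one point. Hence the Euler characteristic $\chi(\xi\eta)$ is a perfect pairing on $B$. In the fixed-point formula for $\chi$, the denominator at $p_C$ is
\begin{equation*}
\prod_{\alpha>0}(1-q^{\alpha(p_C)})=\epsilon(C)\,q^{\rho(p_C-h_0)}E,\qquad E=\prod_{\alpha>0}(1-q^{\hgt\alpha}),
\end{equation*}
where $\rho$ is half the sum of the positive roots. The function $q^{\rho(p_C-h_0)}$ is the class of an $S$-equivariant line bundle, namely the bundle of weight $\rho$ twisted by a character of the double cover of $S$. It is thus a unit of $B$, and so the pairing $L(\xi\eta)/E$ is perfect as well.

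It remains to compute $\gamma$. Each root $\alpha$ gives an equivariant map $M\rightarrow S^2$. Pulling back the class of a pole shows that $(1-q)\theta_\alpha\in B'$. Hence $L(B')$ contains $(1-q)^r$, and by (3.1) it contains a non-zero integer multiple of $(1-q)^d$. On the other hand, the Chern character substitutes $q=\exp t$ and maps $B'$ into $\prod_bt^bV_b$. By (3.1) every element of $L(B')$ therefore vanishes to order at least $d$ at $q=1$. So $\gamma=(1-q)^d$, and (2.3) gives

\medskip\noindent\textbf{Theorem 4.\quad The homomorphism $f^*:K_S^*(G/T)\rightarrow K_S^*(M)$ is injective, and the annihilator of its cokernel in $\Z[q,q^{-1}]$ is generated by}
\begin{equation*}
(1-q)^{-d}\prod_{\alpha>0}(1-q^{\hgt\alpha}).
\end{equation*}
\textbf{For $U(n)$ this is $(1-q)^{-\lfloor n/2\rfloor}\prod_{k=1}^{n-1}(1-q^k)^{n-k}$.}\bigskip

\noindent\textbf{Remarks}

\begin{enumerate}
\item Atiyah observed that for $U(n)$ the cokernel in $K$-theory is supported among the roots of unity of order at most $n-1$. Theorem 4 shows that for $n\geq3$ all of them occur, and gives the exact exponent at each.

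\item Theorems 1 and 4 hold for every equivariant map $f$. The extra hypothesis in Theorem 2 is used only to prove (4.1). The proof of Theorem 2 depends on the classification through (4.2) and (4.3), and a uniform proof would be welcome.

\item The remaining problem is to determine the numbers $b_w$ in (1.1). The Betti numbers of $M$ count the elements of $W$ by their reflection length $\ell_R$, so it is tempting to guess that $\cQ$ is the sum over all $w$ of $\Q[u]/(u^{(\ell(w)-\ell_R(w))/2})$. Theorem 2 shows that this is false. For $n=4$ it would give eleven non-zero summands, and there are nine.
\end{enumerate}

\end{document}
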